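\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of global existence and exponential convergence for diffusive Hamilton-Jacobi equations with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the Neumann problem for the equation
$$u_t-\Delta u=|\nabla u|^p,\qquad p>1,$$
in a smooth bounded domain. Dom\'inguez-de-Tena and Souplet proved that its solutions are global and tend to a constant in $W^{1,\infty}$ at the rate $e^{-\lambda t}$, where $\lambda$ is the first positive Neumann eigenvalue. We give a short proof of this theorem and of their extension to nonlinearities $F(\nabla u)$. The main device is a barrier, built from the square of a solution of the heat equation, which forces the oscillation of $u$ to decay geometrically from the initial time on. No compactness of trajectories, strong maximum principle or small data theory is needed. The estimate is uniform for bounded initial gradients, without the sign condition on $F$ that was previously assumed for this purpose.
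\end{abstract}

\section{Introduction and main results}

\subsection{Background and motivation}

This note is concerned with the large time behavior of the solutions of
\begin{equation}\label{model}
\left\{
\begin{aligned}
u_t-\Delta u&=|\nabla u|^p,&&x\in\Omega,\ t>0,\\
\partial_\nu u&=0,&&x\in\partial\Omega,\ t>0,\\
u(x,0)&=u_0(x),&&x\in\Omega.
\end{aligned}
\right.
\end{equation}
Here $p>1$, the domain $\Omega\subset\Rn$ is bounded and of class $C^{2+\alpha}$ with $\alpha\in(0,1)$, and $\nu$ is the outer unit normal. We write $S(t)$ for the Neumann heat semigroup and put
$$X=W^{1,\infty}(\Omega),\qquad \|v\|_X=\|v\|_\infty+\|\nabla v\|_\infty,\qquad \osc v=\max_{\Ob}v-\min_{\Ob}v.$$
As $\Omega$ is smooth, bounded and connected, every $v\in X$ satisfies
\begin{equation}\label{lip}
|v(x)-v(y)|\le C(\Omega)\|\nabla v\|_\infty|x-y|,\qquad \osc v\le C(\Omega)\|\nabla v\|_\infty.
\end{equation}

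The local theory is standard, and we include its proof in the Appendix. Each $u_0\in X$ gives rise to a unique maximal solution in the class
\begin{equation}\label{class}
u\in C^{2,1}(\Ob\times(0,T)),\qquad \lim_{t\to0}\|u(t)-S(t)u_0\|_X=0.
\end{equation}
It belongs to $C(\Ob\times[0,T))\cap L^\infty_{loc}([0,T);X)$, and its existence time $T$ is infinite if $\nabla u$ is bounded. Moreover, for each $R>0$ there are $\tau,C_R>0$, independent of $u_0$, such that
\begin{equation}\label{short}
\|\nabla u_0\|_\infty\le R\quad\Longrightarrow\quad T>\tau\quad\hbox{and}\quad \sup_{0\le t\le\tau}\|\nabla u(t)\|_\infty+\|u_t(\tau)\|_\infty\le C_R.
\end{equation}

The behavior of this equation depends strongly on the boundary conditions. Solutions of the Cauchy problem are global \cite{GGK}. Under Dirichlet conditions the gradient may blow up in finite time when $p>2$ (see \cite{So,QS}), while global solutions decay like those of the heat equation in the cases studied in \cite{BDL}.

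For the Neumann problem in a convex domain, Benachour and Dabuleanu \cite{BD} obtained global existence and a polynomial decay rate for $\osc u(t)$. Dom\'inguez-de-Tena and Souplet \cite{DS} then treated general domains and found the optimal exponential rate. Their proof, the only one that we know of, has four stages: a Bernstein estimate; convergence without rate, by compactness and the strong maximum principle; exponential decay for small data; and a bound on the time needed to become small, which uses a sign condition on the nonlinearity and an $L^m$--$L^\infty$ smoothing argument.

Our purpose is to give a simpler proof of their results. It differs from the original one in two respects.

\smallskip
$\bullet$ The last three stages are replaced by one {\it explicit barrier}, followed by a direct estimate in the variation of constants formula.

\smallskip
$\bullet$ The gradient bound is read off at a {\it single contact point}. This avoids the auxiliary Robin problem, the Sobolev regularity theory for $\nabla u$ and the maximum principle for nonsmooth functions used in \cite{DS}.

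\smallskip
\noindent Every step is quantitative, so uniformity with respect to $u_0$ requires no separate argument and no extra hypothesis.

\subsection{Main results}

Let $\lambda$ be the first positive eigenvalue of the Neumann Laplacian $-\Delta$ in $\Omega$. For problem \eqref{model}, the result to be proved is \cite[Theorem~1.1]{DS}.

\begin{theorem}\label{thm:model}
Let $p>1$, $R>0$, and let $u_0\in X$ satisfy $\|\nabla u_0\|_\infty\le R$. The solution of \eqref{model} is global and bounded in $X$, and there is $c\in\R$ such that
\begin{equation}\label{rate}
\|u(t)-c\|_X\le Ce^{-\lambda t},\qquad t\ge0,
\end{equation}
where $C=C(\Omega,p,R)$.
\end{theorem}

We shall work directly with the problem
\begin{equation}\label{HJ}
\left\{
\begin{aligned}
u_t-\Delta u&=F(\nabla u),&&x\in\Omega,\ t>0,\\
\partial_\nu u&=0,&&x\in\partial\Omega,\ t>0,\\
u(x,0)&=u_0(x),&&x\in\Omega.
\end{aligned}
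\right.
\end{equation}
The local theory described above applies to it as soon as
\begin{equation}\label{F0}
F\in C^1(\Rn;\R),\qquad F(0)=0.
\end{equation}
The other two assumptions, at infinity and at the origin, are also those of \cite{DS}:
\begin{equation}\label{Finf}
\lim_{|z|\to\infty}\frac{|F(z)|}{|z|\sqrt{1+|\nabla F(z)|}}=\infty,
\end{equation}
\begin{equation}\label{Fp}
|F(z)|\le|z|^p\ \hbox{ for $|z|\le\delta$,\quad with some $p>1$, $\delta>0$.}
\end{equation}
All three hold for $F(z)=|z|^p$, so the next theorem contains Theorem~\ref{thm:model}.

\begin{theorem}\label{thm:gen}
Let $F$ satisfy \eqref{F0}--\eqref{Fp}, let $R>0$, and let $u_0\in X$ satisfy $\|\nabla u_0\|_\infty\le R$. The solution of \eqref{HJ} is global and bounded in $X$, and \eqref{rate} holds with some $c\in\R$ and $C=C(\Omega,F,R)$.
\end{theorem}

\begin{remark}
(i) In \cite[Theorem~1.2]{DS}, the constant $C$ is shown to be uniform under the further condition $F(z)\ge c_0|z|^q$ on $\Rn$, with $c_0>0$ and $q>1$ (or the same condition on $-F$). By Theorem~\ref{thm:gen}, this condition can be dropped. For instance, $F(z)=|z|^4-|z|^2$ is allowed.

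\smallskip
(ii) The exponent $\lambda$ cannot be increased; see \cite[Remark~1.3]{DS}.
\end{remark}

\subsection{Plan of the paper and ideas of the proof}

In Section~\ref{sec:grad} we bound the gradient, assuming \eqref{F0} and \eqref{Finf} (Proposition~\ref{prop:grad}). We touch $|\nabla u|^2$ from above by a multiple of an explicit weight, chosen so that contact cannot occur on $\partial\Omega$. At the contact point the Hessian of $u$ is controlled, and since $u_t$ is bounded, the equation controls $F(\nabla u)$. This mechanism is the one of \cite{DS}, and only its implementation is shortened here. For earlier Bernstein estimates of a similar kind, see \cite{Li} for elliptic Neumann problems and \cite{SZ} for the use of a bound on $u_t$.

In Section~\ref{sec:osc} we show that $\osc u(t)$ decays exponentially, at some rate $\mu>0$, whenever $\nabla u$ is bounded (Proposition~\ref{prop:osc}). In that case $|u_t-\Delta u|\le K|\nabla u|$, and the key observation is that
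\begin{equation}\label{key}
v_t=\Delta v,\quad W=e^{-K^2t/2}v^2\qquad\Longrightarrow\qquad W_t-\Delta W\le-K|\nabla W|.
\end{equation}
Comparison with $W$ passes the mixing property of the heat flow on to $u$, however large $K$ is. Exponential decay at some rate is a known feature of equations with bounded drift (see, e.g., \cite[Lemma~A.1]{CP} for the torus). The barrier \eqref{key} is an analytic counterpart of the familiar use of the Cauchy--Schwarz inequality in Girsanov's formula, and the passage from a lower bound to a contraction is the classical argument of Doeblin.

In Section~\ref{sec:rate} we use \eqref{Fp} to raise the rate to $\lambda$ (Proposition~\ref{prop:rate}). As in \cite{BDL,DS}, we estimate $N=\sup e^{\lambda t}\|\nabla u(t)\|_\infty$ by the variation of constants formula. Since some decay is already known, we obtain a {\it sublinear} inequality $N\le C(1+N^\theta)$ with $\theta<1$, and no smallness is required.

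The Appendix lists the classical facts on the linear heat equation that we take for granted, and derives the local theory from them. No result of \cite{DS} is used in the proofs.

\section{Global existence and gradient bound}\label{sec:grad}

This section is the only one in which assumption \eqref{Finf} plays a role.

\begin{proposition}\label{prop:grad}
Assume \eqref{F0}, \eqref{Finf}, and let $u_0\in X$ satisfy $\|\nabla u_0\|_\infty\le R$. There is $L=L(\Omega,F,R)$ such that the solution of \eqref{HJ} satisfies
\begin{equation}\label{L}
T=\infty\qquad\hbox{and}\qquad\|\nabla u(t)\|_\infty\le L,\quad t\ge0.
\end{equation}
\end{proposition}

Fix $\rho\in C^2(\Ob)$ equal to $-{\rm dist}(\cdot,\partial\Omega)$ near $\partial\Omega$, so that $\nabla\rho=\nu$ on $\partial\Omega$. We first recall the weak maximum principle.

\begin{lemma}\label{lem:mp}
Let $K\ge0$ and $w\in C(\Ob\times[a,b])\cap C^{2,1}(\Ob\times(a,b])$. If $w_t-\Delta w\le K|\nabla w|$ in $\Omega\times(a,b]$ and $\partial_\nu w=0$ on $\partial\Omega\times(a,b]$, then $w\le\max_{\Ob}w(a)$.
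\end{lemma}

\begin{proof}
Let $A>\|\Delta\rho\|_\infty+K\|\nabla\rho\|_\infty$ and $\eps>0$. The function $w-\eps(\rho+At)$ has no maximum point on $\partial\Omega\times(a,b]$, where its normal derivative is $-\eps$. At a maximum point in $\Omega\times(a,b]$ we would have $w_t\ge\eps A$, $\nabla w=\eps\nabla\rho$ and $\Delta w\le\eps\Delta\rho$, contradicting the differential inequality. So the maximum is attained at $t=a$, and we let $\eps\to0$.
\end{proof}

Since $F$ is locally Lipschitz, the lemma applies on compact time intervals to the difference of any two solutions.

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
{\bf Step 1.} {\it Bound on $u_t$.} Let $\tau$ be as in \eqref{short} and $t\in(\tau,T)$. For small $h>0$, Lemma~\ref{lem:mp} gives $\|u(t+h)-u(t)\|_\infty\le\|u(\tau+h)-u(\tau)\|_\infty$. Dividing by $h$ and letting $h\to0$, we get
\begin{equation}\label{ut}
\|u_t(t)\|_\infty\le\|u_t(\tau)\|_\infty\le C_R.
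\end{equation}

{\bf Step 2.} {\it The contact point.} Set $\phi=|\nabla u|^2$ and $\psi=e^{\kappa\rho}$, with a fixed $\kappa>2\|D^2\rho\|_\infty$. Given $t_1\in(\tau,T)$, let $\Lambda$ be the maximum of $\phi/\psi$ over $\Ob\times[\tau,t_1]$, attained at $(x_0,t_0)$, and put $z=\nabla u(x_0,t_0)$. Thus
\begin{equation}\label{touch}
\phi\le\Lambda\psi\ \hbox{ in $\Ob\times[\tau,t_1]$, with equality at $(x_0,t_0)$,}\qquad\Lambda=|z|^2/\psi(x_0).
\end{equation}
It suffices to show that $|z|\le C(\Omega,F,R)$. Indeed, since $t_1$ is arbitrary, \eqref{touch} and \eqref{short} then bound $\nabla u$ on $[0,T)$, which implies \eqref{L}. We may assume that $z\ne0$ and, by \eqref{short}, that $t_0>\tau$.

The function $\nabla u\cdot\nabla\rho$ vanishes on $\partial\Omega$. Differentiating it along the tangent vector $\nabla u$, we find
$$\partial_\nu\phi=-2\,(D^2\rho\,\nabla u)\cdot\nabla u\quad\hbox{on }\partial\Omega.$$
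If $x_0$ were on $\partial\Omega$, we would therefore have $\partial_\nu(\phi-\Lambda\psi)\le(2\|D^2\rho\|_\infty-\kappa)|z|^2<0$ at $(x_0,t_0)$, contrary to \eqref{touch}. Hence $x_0\in\Omega$, and $\nabla\phi=\Lambda\nabla\psi$ at $(x_0,t_0)$.

\smallskip
{\bf Step 3.} {\it Bound at the contact point.} Let $f=F(\nabla u)$, and note that $\nabla f$ is continuous. We claim that
\begin{equation}\label{boch}
0\le2\nabla u\cdot\nabla f-2|D^2u|^2+\Lambda\Delta\psi\qquad\hbox{at }(x_0,t_0),
\end{equation}
where $|D^2u|^2=\sum_{i,j}u_{x_ix_j}^2$. For smooth $u$, the right-hand side is $(\partial_t-\Delta)(\phi-\Lambda\psi)$, and the claim follows from \eqref{touch}. In general, let $u^\eps,f^\eps$ be the mollifications of $u,f$ in $x$, let $B\Subset\Omega$ be a ball centered at $x_0$, and let $\chi=|x-x_0|^4+(t-t_0)^2$. By \eqref{touch}, the maximum points of $|\nabla u^\eps|^2-\Lambda\psi-\chi$ over $\overline B\times[\tau,t_0]$ tend to $(x_0,t_0)$ as $\eps\to0$. For small $\eps$ they lie in $B\times(\tau,t_0]$, so at these points
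$$(\partial_t-\Delta)\chi\le(\partial_t-\Delta)\bigl(|\nabla u^\eps|^2-\Lambda\psi\bigr)=2\nabla u^\eps\cdot\nabla f^\eps-2|D^2u^\eps|^2+\Lambda\Delta\psi.$$
Since $\nabla u^\eps$, $D^2u^\eps$ and $\nabla f^\eps$ converge uniformly, \eqref{boch} follows in the limit.

Now $2\nabla u\cdot\nabla f=\nabla F(z)\cdot\nabla\phi=\Lambda\nabla F(z)\cdot\nabla\psi$ at $(x_0,t_0)$, so that \eqref{boch} gives
$$2|D^2u|^2\le\Lambda\bigl(\nabla F(z)\cdot\nabla\psi+\Delta\psi\bigr)\le C(\Omega)|z|^2\bigl(1+|\nabla F(z)|\bigr).$$
The equation at $(x_0,t_0)$ and \eqref{ut} then yield
$$|F(z)|\le|u_t|+\sqrt n\,|D^2u|\le C_R+C(\Omega)|z|\sqrt{1+|\nabla F(z)|}.$$
By \eqref{Finf}, this forces $|z|\le C(\Omega,F,R)$.
\end{proof}

\section{Decay of the oscillation for solutions with bounded gradient}\label{sec:osc}

We now prove convergence to a constant, using nothing about $F$ beyond \eqref{F0}. Set
$$m(t)=\min_{\Ob}u(t),\qquad M(t)=\max_{\Ob}u(t),\qquad\omega(t)=M(t)-m(t).$$
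By Lemma~\ref{lem:mp} applied to $\pm u$, the intervals $[m(t),M(t)]$ are nested, and they shrink as $t$ increases.

\begin{proposition}\label{prop:osc}
Assume \eqref{F0}, and let $u$ be a solution of \eqref{HJ} satisfying \eqref{L}. There are $\mu=\mu(\Omega,F,L)>0$ and $c\in\R$ such that
\begin{equation}\label{oscdecay}
\|u(t)-c\|_\infty\le\omega(t)\le2e^{-\mu t}\omega(0),\qquad t\ge0.
\end{equation}
\end{proposition}

This section and the next rely on a single, well-known estimate for the heat semigroup (cf.~\cite[Lemma~1.3]{Wi}), whose proof is recalled in the Appendix.

\begin{lemma}\label{lem:sg}
There is $C_0=C_0(\Omega)$ such that, for $v\in L^\infty(\Omega)$ and $t>0$,
$$\|\nabla S(t)v\|_\infty\le k(t)\|v\|_\infty,\qquad\hbox{where }\ k(t):=C_0\bigl(1+t^{-1/2}\bigr)e^{-\lambda t}.$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
{\bf Step 1.} {\it The barrier.} Let $K=\max_{|z|\le L}|\nabla F(z)|$. Fix $s\ge0$ with $\omega(s)>0$, and put
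$$U(t)=\frac{u(s+t)-m(s)}{\omega(s)},\qquad v(t)=S(t)U(0),\qquad W=e^{-K^2t/2}v^2.$$
These functions satisfy the Neumann condition. We have $0\le U\le1$ and $|U_t-\Delta U|\le K|\nabla U|$, while
$$W_t-\Delta W=-e^{-K^2t/2}\Bigl(\frac{K^2}{2}v^2+2|\nabla v|^2\Bigr)\le-2Ke^{-K^2t/2}|v||\nabla v|=-K|\nabla W|.$$
Therefore
$$(\partial_t-\Delta)(W-U)\le K|\nabla U|-K|\nabla W|\le K|\nabla(W-U)|.$$
As $W(0)=U(0)^2\le U(0)$, Lemma~\ref{lem:mp} gives $W\le U$. The same argument applies to $1-U$ and $1-v$, so that
\begin{equation}\label{sandwich}
e^{-K^2t/2}v^2\le U\le1-e^{-K^2t/2}(1-v)^2\qquad\hbox{in }\Ob\times[0,\infty).
\end{equation}

{\bf Step 2.} {\it Contraction.} By \eqref{lip} and Lemma~\ref{lem:sg}, we have $\osc v(t)\le C(\Omega)k(t)$. Hence $\osc v(t_*)\le\frac12$ for some $t_*>0$ depending only on $\Omega$. Then either $v(t_*)\ge\frac14$ throughout $\Ob$, or $v(t_*)\le\frac34$ throughout $\Ob$. In both cases \eqref{sandwich} implies
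$$\osc U(t_*)\le1-\tfrac1{16}e^{-K^2t_*/2}=:e^{-\mu t_*}.$$
This means that $\omega(s+t_*)\le e^{-\mu t_*}\omega(s)$, which is also true if $\omega(s)=0$. Since $\omega$ is nonincreasing, iteration gives $\omega(t)\le e^{-\mu(t-t_*)}\omega(0)\le2e^{-\mu t}\omega(0)$. Finally, we take for $c$ the common point of the intervals $[m(t),M(t)]$.
\end{proof}

\section{The optimal rate and proof of Theorem~\ref{thm:gen}}\label{sec:rate}

It remains to pass from the oscillation to the gradient, and from $\mu$ to $\lambda$. Assumption \eqref{Fp} is needed only for the latter.

\begin{proposition}\label{prop:rate}
Assume \eqref{F0}, \eqref{Fp}, and let $u$ be a solution of \eqref{HJ} satisfying \eqref{L}. Then
$$\|\nabla u(t)\|_\infty\le C(\Omega,F,L)\,e^{-\lambda t},\qquad t\ge0.$$
\end{proposition}

\begin{proof}
Let $g(t)=\|\nabla u(t)\|_\infty$. The constants $C$ below depend only on $\Omega,F,L$; in particular $\omega(0)\le C$ by \eqref{lip}. We start from the formula
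\begin{equation}\label{duh}
u(t)=S(t-s)u(s)+\int_s^tS(t-r)F(\nabla u(r))\,dr,\qquad0\le s<t.
\end{equation}
Since $\nabla S(t-s)u(s)=\nabla S(t-s)\bigl(u(s)-m(s)\bigr)$, Lemma~\ref{lem:sg} gives
\begin{equation}\label{gineq}
g(t)\le k(t-s)\,\omega(s)+\int_s^tk(t-r)\|F(\nabla u(r))\|_\infty\,dr.
\end{equation}

{\bf Step 1.} {\it A first rate.} For $t\ge1$, take $s=t-h$ with $h=e^{-\mu t}$. By \eqref{oscdecay} and the boundedness of $F(\nabla u)$,
\begin{equation}\label{first}
g(t)\le Ch^{-1/2}e^{-\mu t}+Ch^{1/2}\le Ce^{-\mu t/2}.
\end{equation}
The last bound holds for $t\le1$ as well, because $g\le L$.

\smallskip
{\bf Step 2.} {\it The rate $\lambda$.} As $p>1$, we can fix $\theta\in(0,1)$ so close to $1$ that
$$\gamma:=(p-\theta)\mu/2-(1-\theta)\lambda>0.$$
For $t_1>1$, let $N=\sup_{0\le t\le t_1}e^{\lambda t}g(t)$, which is finite. By \eqref{Fp} and continuity, $|F(z)|\le C|z|^p$ for $|z|\le L$. Hence, by \eqref{first},
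$$\|F(\nabla u(r))\|_\infty\le Cg(r)^\theta g(r)^{p-\theta}\le CN^\theta e^{-(\lambda+\gamma)r},\qquad0\le r\le t_1.$$
For $1\le t\le t_1$, inequality \eqref{gineq} with $s=0$ now yields
$$e^{\lambda t}g(t)\le C+CN^\theta\int_0^t\bigl(1+(t-r)^{-1/2}\bigr)e^{-\gamma r}\,dr\le C+CN^\theta\Bigl(\frac2\gamma+2\Bigr).$$
For $t\le1$, the left-hand side is at most $e^\lambda L$. Thus $N\le C(1+N^\theta)$. Since $\theta<1$, this bounds $N$ independently of $t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Proposition~\ref{prop:grad} gives \eqref{L} with $L=L(\Omega,F,R)$. With $c$ from Proposition~\ref{prop:osc}, we deduce from \eqref{lip} and Proposition~\ref{prop:rate} that
$$\|u(t)-c\|_X\le\omega(t)+\|\nabla u(t)\|_\infty\le C(\Omega)\|\nabla u(t)\|_\infty\le C(\Omega,F,R)\,e^{-\lambda t},\qquad t\ge0.$$
In particular, $u$ is bounded in $X$.
\end{proof}

\appendix

\section{Appendix: Linear estimates and local theory}

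We take for granted two classical facts on the heat equation with Neumann conditions.

\smallskip
{\bf (a)} {\it Heat kernel} (see \cite{EI} and \cite[Theorem~2.2]{Mo}, and also \cite{WY}). The semigroup $S(t)$ fixes constants, is contractive on $L^\infty(\Omega)$ and is strongly continuous on $C(\Ob)$. Its kernel $G$ satisfies, with $C=C(\Omega)$,
\begin{equation}\label{gauss}
|\nabla_xG(t,x,y)|\le Ct^{-(n+1)/2}e^{-|x-y|^2/(Ct)},\qquad x,y\in\Omega,\quad0<t\le1.
\end{equation}

{\bf (b)} {\it Regularity for positive times} (the $L^q$ and Schauder estimates; see \cite[Chapter~IV, \S\S5, 9]{LSU} and \cite[Section~5.1]{Lu}). Let $v(t)=S(t)v_0+\int_0^tS(t-r)f(r)\,dr$ on $(0,\tau]$, with $v_0$ and $f$ bounded. Let $0<a<b<\tau$ and $Q_a=\Ob\times[a,\tau]$. Then, with $C=C(\Omega,a,b,\tau)$,
\begin{align}
\|\nabla v\|_{C^{\alpha,\alpha/2}(Q_a)}&\le C\bigl(\|v_0\|_\infty+\|f\|_\infty\bigr),\label{reg1}\\
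\|v\|_{C^{2+\alpha,1+\alpha/2}(Q_b)}&\le C\bigl(\|v_0\|_\infty+\|f\|_\infty+\|f\|_{C^{\alpha,\alpha/2}(Q_a)}\bigr).\label{reg2}
\end{align}
When the last norm is finite, $v$ solves $v_t-\Delta v=f$, $\partial_\nu v=0$ classically for $b\le t\le\tau$.

\begin{proof}[Proof of Lemma~\ref{lem:sg}]
For $t\le1$, integrate \eqref{gauss} in $y$. For $t>1$, let $\bar v$ be the mean value of $v$. As $\nabla_xG(1,\cdot,\cdot)$ is bounded, the definition of $\lambda$ gives
\[
\|\nabla S(t)v\|_\infty=\|\nabla S(1)S(t-1)(v-\bar v)\|_\infty\le C\|S(t-1)(v-\bar v)\|_{L^2}\le Ce^{-\lambda t}\|v\|_\infty.\qedhere
\]
\end{proof}

For $v\in X$ we have $\nabla S(t)v(x)=\int_\Omega\nabla_xG(t,x,y)\bigl(v(y)-v(x)\bigr)\,dy$, because $S(t)1=1$. Hence \eqref{lip} and \eqref{gauss} also give
\begin{equation}\label{liplip}
\|\nabla S(t)v\|_\infty\le C_1(\Omega)\|\nabla v\|_\infty,\qquad0<t\le1.
\end{equation}

\begin{proposition}
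Assume \eqref{F0} and let $u_0\in X$. Problem \eqref{HJ} has a unique maximal solution in the class \eqref{class}. It lies in $C(\Ob\times[0,T))\cap L^\infty_{loc}([0,T);X)$, satisfies \eqref{duh} for $t<T$, and satisfies \eqref{short} with $\tau,C_R$ depending only on $\Omega,F,R$. If $T<\infty$, then $\|\nabla u(t)\|_\infty\to\infty$ as $t\to T$.
\end{proposition}

\begin{proof}
By (a) and \eqref{liplip}, any solution in the class \eqref{class} lies in the two stated spaces. Uniqueness thus follows from Lemma~\ref{lem:mp}.

Existence is the usual contraction argument. Let $\|\nabla u_0\|_\infty\le R$, let $K$ be the Lipschitz constant of $F$ on $\{|z|\le2C_1R\}$, and choose $\tau\in(0,1]$ with $K\int_0^\tau k(t)\,dt\le\frac12$. For $Z$ in the closed ball $\mathcal B$ of radius $2C_1R$ of $L^\infty(\Omega\times(0,\tau);\Rn)$, set
$$\Phi(Z)(t)=S(t)u_0+\int_0^tS(t-r)F(Z(r))\,dr.$$
The map $Z\mapsto\nabla\Phi(Z)$ is $\frac12$-Lipschitz on $\mathcal B$ by Lemma~\ref{lem:sg}, and $\|\nabla\Phi(0)\|_\infty\le C_1R$ by \eqref{liplip}. It therefore sends $\mathcal B$ into itself and has a fixed point $Z$. On $[0,\tau]$, the function $u=\Phi(Z)$ satisfies \eqref{duh}, $|\nabla u|\le2C_1R$ and $\|u(t)-S(t)u_0\|_X\le C\sqrt t$.

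Next apply (b) to $v=u-\min u_0$, noting that $\|v_0\|_\infty\le C(\Omega)R$. Estimate \eqref{reg1} bounds $\nabla u$, and hence $F(\nabla u)$, in $C^{\alpha,\alpha/2}(Q_a)$. So \eqref{reg2} applies for all $0<a<b<\tau$, and $u$ is a classical solution for $0<t\le\tau$. The choice $a=\tau/4$, $b=\tau/2$ gives $\|u_t(\tau)\|_\infty\le C(\Omega,F,R)$.

The construction can be restarted at any time $s$, for a duration depending only on a bound for $\|\nabla u(s)\|_\infty$, and the pieces agree on their overlaps by uniqueness. This produces the maximal solution, along with \eqref{duh}, the inequality $T>\tau$ and the last assertion.
\end{proof}

\end{document}
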